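# A short proof of the curvature estimate and the sheeting theorem for weakly stable CMC hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give direct proofs of the curvature estimate and the sheeting theorem of Bellettini, Chodosh and Wickramasekera. One test function shows that weak stability implies strong stability up to a bounded zeroth-order term, on balls of a uniform size. The sheeting theorem then follows by iterating an inequality between areas of superlevel sets of the tilt. The curvature estimate reduces to the Bernstein theorem for stable minimal hypersurfaces with Euclidean area growth. We also prove that theorem, replacing the usual analysis of tangent cones by an integration by parts. No varifolds, no results on ends, and no earlier regularity or Bernstein theorems for stable hypersurfaces are used.

## 1. Introduction

### Setting and statements

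Let $x:\Sigma^n\to\mathbb R^{n+1}$, $n\ge2$, be a smooth immersion of a manifold without boundary, not necessarily connected. It has a unit normal $\nu$, second fundamental form $A$, and constant mean curvature $H=\operatorname{tr}A$. We write $\Sigma\cap E$ for $x^{-1}(E)$, $|\cdot|$ for the induced area, and $\overline\Sigma$ for the closure of the image. Open balls in $\mathbb R^{n+1}$ and $\mathbb R^n$ are denoted by $B_r$ and $B^n_r$. Put
$$L=\Delta+|A|^2,\qquad Q(\phi)=\int_\Sigma\big(|\nabla\phi|^2-|A|^2\phi^2\big).$$
A *test function* is a Lipschitz function with compact support in $\Sigma$. We call $\Sigma$ *(strongly) stable* if $Q\ge0$ on all test functions, and *weakly stable* if $Q\ge0$ on those with integral zero.

We say that $\Sigma$ is a *CMC hypersurface in $B_R$ with singular set $S=(\overline\Sigma\setminus x(\Sigma))\cap B_R$* if $x$ is a proper immersion into $B_R\setminus S$, $|\Sigma|<\infty$, and $\mathcal H^{n-2}(S)=0$.

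In Theorems A and B, $\Sigma$ is such a hypersurface, it is weakly stable, and
$$|\Sigma|\le\Lambda R^n,\qquad |H|\le H_0/R .$$

**Theorem A (curvature estimate).** *If $2\le n\le 6$ and $S=\emptyset$, then*
$$\sup_{\Sigma\cap B_{R/2}}|A|\le C(\Lambda,H_0)/R .$$

**Theorem B (sheeting).** *For every $n\ge2$ there is $\delta_0=\delta_0(n,\Lambda,H_0)>0$ with the following property. If $|x_{n+1}|\le\delta R$ on $\Sigma$, where $0<\delta\le\delta_0$, then $\overline\Sigma\cap(B^n_{R/2}\times\mathbb R)$ is the union of the graphs of smooth functions $u_1,\dots,u_N$ on $B^n_{R/2}$. Each graph has constant mean curvature, and*
$$\sup_{B^n_{R/2}}\big(|Du_i|+R|D^2u_i|\big)\le C(n)\,\delta .$$
*If $\Sigma$ has no transverse self-intersections, the functions can be labelled so that $u_1\le\dots\le u_N$.*

These statements contain Theorems 1 and 2 of Bellettini–Chodosh–Wickramasekera [BCW]. There, the case $n=6$ of Theorem A carries an extra hypothesis (no transverse intersections, or a specific mass bound). Theorem B is proved there for $\dim_{\mathcal H}S\le n-7$ and without transverse intersections.

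### Previous proofs

For strongly stable hypersurfaces, the curvature estimate is due to Schoen–Simon–Yau [SSY] and the sheeting theorem to Schoen–Simon [SS]. Bellettini [Bel] found much simpler proofs for strongly stable minimal immersions by De Giorgi iteration. He also completed the following theorem, known earlier for $n\le5$ [SSY], and for $n=6$ under extra hypotheses [SS, Wic].

**Theorem C.** *Let $2\le n\le6$. A properly immersed, two-sided, stable minimal hypersurface $M^n$ of $\mathbb R^{n+1}$ with $|M\cap B_r|\le\Lambda r^n$ for all $r>0$ has $A\equiv0$.*

His proof combines an $\varepsilon$-regularity theorem with varifold compactness, dimension reduction, Simons' classification of stable cones, and an analysis near unions of half-hyperplanes. The area hypothesis has since been removed by much harder arguments [CL, CLMS, Maz], with the case $n=6$ in the preprint [HLW].

For weakly stable hypersurfaces, [BCW] deduce the curvature estimate from the strongly stable theory and the one-end theorem of Cheng–Cheung–Zhou [CCZ]. A shortcut is known for this reduction. By a theorem of Barbosa–Bérard [BB], the weak and strong indices of a smooth blow-up limit agree; see its use in [Hon]. Thus the shortest existing route to Theorem A that I know is a blow-up, followed by [BB] and [Bel].

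For the sheeting theorem I know only the proof in [BCW]. It uses an extension of the one-end theorem to singular hypersurfaces, the varifold regularity, compactness and sheeting theory of [BW], Simons' gap theorem in spheres, and several successive blow-ups.

### What is new

1. **A uniform local stability inequality** (Lemma 3). Weak stability gives $Q(\phi)\ge-12\int\phi^2$ for *all* test functions on a ball of definite size. Correcting the volume far from the support of $\phi$ is an old idea (compare [BB]). The local version with a uniform constant makes all the machinery in the preceding paragraph unnecessary.
2. **A direct proof of Theorem B.** We use the tilt function of [SS] and Bellettini's truncations of it. We iterate only the *areas* of superlevel sets, so the mean curvature and the error in Lemma 3 need no separate treatment.
3. **A proof of Theorem C without cones.** Lemma 6 obtains $\int|A|^2(1+|x|^2)^{-2}<\infty$ in dimension six by integration by parts. This replaces all the geometric measure theory in [Bel], and the classification of stable cones as well.

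Theorem B is proved in §§2–4 and Theorem A in §§5–6.

### Standard facts used

We use the Michael–Simon inequality [MS]: for test functions $f$,
$$\|f\|_{L^{n/(n-1)}}\le C(n)\int\big(|\nabla f|+|H||f|\big).\tag{1}$$
We use the identities $\Delta x=\pm H\nu$ and $L\nu=0$. When $H=0$ we also use $L(x\cdot\nu)=0$ and Simons' identity $\frac12\Delta|A|^2=|\nabla A|^2-|A|^4$ [Sim]. From elliptic theory we need the De Giorgi–Nash and Schauder estimates and Hopf's lemma [GT]. In §5 we use the monotonicity formula for smooth hypersurfaces and the smooth compactness of pointed CMC immersions with bounded curvature.

## 2. Three elementary tools

**Truncation.** Let $f\ge0$ be locally Lipschitz on $\Sigma$ and smooth where it is positive. Let $k>0$, $v=(f-k)_+$, and let $\eta$ be a test function. Since $|\nabla(v\eta)|^2=\nabla f\cdot\nabla(v\eta^2)+v^2|\nabla\eta|^2$, integration by parts gives
$$Q(v\eta)=\int v^2|\nabla\eta|^2-\int v\,\eta^2\big(Lf-k|A|^2\big).\tag{2}$$

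**Iteration.** For $\frac12\le s<t\le1$, let $\eta_{s,t}$ equal $1$ on $B_{3/2-t}$, equal $0$ outside $B_{3/2-s}$, and be linear in $|x|$ in between. Thus $|\nabla\eta_{s,t}|\le(t-s)^{-1}$. The following is the classical lemma of De Giorgi and Stampacchia.

**Lemma 1.** *Let $K,b>0$ and $0<\gamma<1$. Suppose $m:[\frac12,1]\to[0,\infty)$ is nonincreasing and $m(t)^\gamma\le K(t-s)^{-b}m(s)$ for $s<t$. There is $\varepsilon=\varepsilon(K,b,\gamma)>0$ such that $m(\frac12)\le\varepsilon$ implies $m(1)=0$.*

*Proof.* Put $t_j=1-2^{-j-1}$ and $q=2^{-b/(1-\gamma)}$. Choose $\varepsilon$ with $4^bK\varepsilon^{1-\gamma}\le q^\gamma$. If $m(t_j)\le\varepsilon q^j$, then
$$m(t_{j+1})^\gamma\le 4^bK\varepsilon q^{\gamma j}\le(\varepsilon q^{j+1})^\gamma .$$
By induction, $m(1)\le\varepsilon q^j$ for all $j$. ∎

**Cutting off the singular set.** Call $\Sigma$ *normalized* if it is a CMC hypersurface in $B_5$ with $|H|\le\frac15$. The next lemma is trivial when $S=\emptyset$. Its proof uses Evans' classical device of summing superharmonic kernels, so it needs no information on the density or first variation along $S$.

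**Lemma 2.** *Let $\Sigma$ be normalized, and let $\eta\ge0$ be a Lipschitz function on $B_5$ with compact support. There are test functions $\eta_j$ with $0\le\eta_j\le\eta$ and $\eta_j\to\eta$ pointwise and in $W^{1,2}(\Sigma)$.*

*Proof.* Let $G(t)=\int_t^{10}s^{1-n}e^s\,ds$. For $p\in S$ put $r=|x-p|\in(0,10)$. We have $\Delta(r^2/2)\ge n-|H|r$ and $|H|r\le\min(n,r)$. Hence
$$-\Delta G(r)\ge r^{-n}e^r\big[n(1-|\nabla r|^2)+r|\nabla r|^2-|H|r\big]\ge0 .$$

Cover the compact set $S\cap\operatorname{spt}\eta$ by finitely many balls $B_{r_i}(p_i)$ with $p_i\in S$, $r_i<1$ and $\sum r_i^{n-2}<1/j$. Set
$$U_j=\sum_i\frac{G(|x-p_i|)}{G(r_i)},\qquad \zeta_j=(1-U_j)_+,\qquad \eta_j=\eta\zeta_j .$$
The function $\zeta_j$ vanishes on these balls, so $\eta_j$ is a test function. Since $G(r_i)\ge2^{1-n}r_i^{2-n}$, we have $\zeta_j\to1$ and $\nabla\zeta_j\to0$ pointwise on $\Sigma$.

It remains to show that $F_j=\eta|\nabla\zeta_j|$ tends to $0$ in $L^2$. Multiplying $\Delta U_j\le0$ by $\eta^2\zeta_j$ and integrating by parts gives $\int F_j^2\le c\int F_j$, where $c=2\operatorname{Lip}\eta$. As $cF\le\frac12F^2+c\min(F,2c)$ for $F\geq 0$, we get
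$$\int F_j^2\le2c\int\min(F_j,2c)\to0$$
by dominated convergence. ∎

In particular, $\int\eta\,\Delta f=-\int\nabla\eta\cdot\nabla f$ for such $\eta$ whenever $f$ is smooth on $\Sigma$ and $\nabla f$, $\Delta f$ are bounded.

## 3. Removing the volume constraint

**Lemma 3.** *Let $\Sigma$ be normalized and weakly stable. Every test function $\phi$ vanishing outside $B_1$ satisfies*
$$Q(\phi)\ge-12\int\phi^2 .$$

*Proof.* We may assume $\Sigma\cap B_1\neq\emptyset$. Let
$$\psi=\big(\min\{1,\ (|x|-1)_+,\ (4-|x|)_+\}\big)^2 .$$
Then $\psi=0$ on $B_1$, $\psi=1$ on $B_3\setminus B_2$, and $|\nabla\psi|^2\le4\psi$.

On $\Sigma$ we have $\Delta(|x|^2/2)\ge n-|H||x|\ge1$. Integrating this against $\min\{1,(3-|x|)_+\}$ gives
$$|\Sigma\cap B_1|\le3\,|\Sigma\cap(B_3\setminus B_2)|\le3\int\psi .$$

Put $t=\int\phi\big/\int\psi$, so that $\phi-t\psi$ has integral zero. Since $\phi$ and $\psi$ live on disjoint sets, weak stability gives
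$$0\le Q(\phi)+t^2\int|\nabla\psi|^2 .$$
(If $S\ne\emptyset$, first write this for the approximations of $\psi$ from Lemma 2, and then pass to the limit.) Therefore
$$-Q(\phi)\le\frac{4\left(\int\phi\right)^2}{\int\psi}\le\frac{4\,|\Sigma\cap B_1|}{\int\psi}\int\phi^2\le12\int\phi^2 .\qquad∎$$

In proving Theorems A and B we scale to $R=1$ and put
$$r_0=\frac1{40(1+H_0)} .$$
For each $p\in B_{7/8}$, the hypersurface $\Sigma_p=\big(r_0^{-1}(\Sigma-p)\big)\cap B_5$ is normalized and weakly stable.

## 4. The sheeting theorem

Let $g=|\nabla x_{n+1}|=(1-\nu_{n+1}^2)^{1/2}$ be the tilt, and let $\kappa=\frac1{2(n+1)}$.

**Proposition 4.** *There is $\varepsilon(n)>0$ with the following property. If $\Sigma$ is normalized and weakly stable, and $\int_{\Sigma\cap B_1}g^2\le\varepsilon(n)$, then $g\le\kappa$ on $\Sigma\cap B_{1/2}$.*

*Proof.* Where $g>0$, let $\xi$ be the unit vector $\nabla x_{n+1}/g$. Then $|\nabla\nu_{n+1}|=g|A\xi|$ and $|\nabla g|=|\nu_{n+1}||A\xi|\le|A|$. Applying $\Delta$ to $g^2+\nu_{n+1}^2=1$ and using $L\nu_{n+1}=0$, we find
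$$g\,Lg=|A|^2-|A\xi|^2 .$$
Let $\lambda_1$ be a principal curvature of largest modulus, and put $\sigma=\sum_{i\ge2}\lambda_i^2$. Then $Lg\ge\sigma/g\ge\sigma$. Also
$$\lambda_1^2=\Big(H-\sum_{i\ge2}\lambda_i\Big)^2\le n(H^2+\sigma),$$
so $\sigma\ge2\kappa|A|^2-H^2$. Hence, for $0<k\le\kappa$,
$$Lg-k|A|^2\ge\kappa|A|^2-H^2\quad\text{on }\{g>0\}.\tag{3}$$

For $\frac12\le t\le1$ put
$$E_t=\{g>\kappa t\}\cap B_{3/2-t},\qquad m(t)=|E_t| .$$
Fix $\frac12\le s<t\le1$. Let $v=(g-\kappa s)_+\le1$, and let $\eta$ be a test function with $0\le\eta\le\eta_{s,t}$. Lemma 3, (2) and (3) give
$$\kappa\int v|A|^2\eta^2\le\int\big(v^2|\nabla\eta|^2+12v^2\eta^2+H^2v\eta^2\big)\le\int_{E_s}\big(|\nabla\eta|^2+13\big).$$
Since $|\nabla g|\le|A|$ and $2|A|\eta\le|A|^2\eta^2+1$, we also have
$$|\nabla(v^2\eta)|+|H|v^2\eta\le v|A|^2\eta^2+\big(|\nabla\eta|+2\big)\mathbf 1_{E_s}.$$
So (1) yields
$$\|v^2\eta\|_{L^{n/(n-1)}}\le C(n)\int_{E_s}\big(1+|\nabla\eta|^2\big).$$

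By Lemma 2 this also holds for $\eta=\eta_{s,t}$. On $E_t$ we have $v^2\eta_{s,t}\ge\kappa^2(t-s)^2$. Thus
$$m(t)^{(n-1)/n}\le C(n)(t-s)^{-4}m(s).$$
Finally, $m(\frac12)\le4\kappa^{-2}\varepsilon(n)$. If $\varepsilon(n)$ is small, Lemma 1 gives $m(1)=0$. Since $g$ is continuous, this is the claim. ∎

### Proof of Theorem B

**Step 1: the tilt is small.** Let $p\in x(\Sigma)\cap B_{7/8}$. On $\Sigma_p$ the height $h=x_{n+1}$ satisfies $|h|\le2\delta/r_0$ and $|\Delta h|\le1$. With $\eta=\min\{1,(2-|x|)_+\}$,
$$\int_{\Sigma_p\cap B_1}g^2\le\int_{\Sigma_p}\eta|\nabla h|^2=-\int_{\Sigma_p}h\,(\nabla\eta\cdot\nabla h+\eta\Delta h)\le4\delta\Lambda r_0^{-n-1}.$$
Choose $\delta_0<\frac18$ so that $4\delta_0\Lambda r_0^{-n-1}\le\varepsilon(n)$. Proposition 4 then gives $g\le\kappa$ on $\Sigma\cap B_{7/8}$.

**Step 2: graphs.** This covering argument is standard; compare [Bel]. Let $\pi:\mathbb R^{n+1}\to\mathbb R^n$ be the vertical projection, and put
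$$Z=\pi(S)\cap B^n_{3/4},\qquad \Omega=B^n_{3/4}\setminus Z .$$
The set $\overline{B^n_{3/4}}\times[-\delta,\delta]$ is compact in $B_{7/8}$. Hence $Z$ is relatively closed, and the part of $\Sigma$ over $\Omega$ projects to $\Omega$ by a proper local diffeomorphism, that is, a finite covering. Also $\mathcal H^{n-2}(Z)=0$.

Let $\gamma:[0,1]\to\Omega$ be a Lipschitz curve, possibly constant. For almost every $y\in B^n_{3/4}$, all segments from $y$ to $\gamma$ lie in $\Omega$. Indeed, the exceptional $y$ lie in the image of the $\mathcal H^n$-null set $Z\times[0,1]\times[1,\infty)$ under the locally Lipschitz map
$$(z,s,t)\mapsto\gamma(s)+t(z-\gamma(s)).$$
Therefore $\Omega$ is connected and simply connected, and the covering consists of the graphs of smooth functions $u_1,\dots,u_N$ on $\Omega$.

Step 1 gives $|Du_i|\le1$. Almost every segment from a given point of $\Omega$ avoids $Z$, so $u_i$ is $1$-Lipschitz and extends to $B^n_{3/4}$. Over $B^n_{3/4}$ the projection of $\Sigma$ is an open map, and $\Omega$ is dense. Hence the extended graphs have union $\overline\Sigma\cap(B^n_{3/4}\times\mathbb R)$.

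**Step 3: estimates.** On $\Omega$ we have
$$\operatorname{div}\frac{Du_i}{\sqrt{1+|Du_i|^2}}=H_i,\tag{4}$$
where the constant $H_i$ is $H$ or $-H$. Since $\mathcal H^{n-1}(Z)=0$, we can cut off $Z$ by functions whose gradients are arbitrarily small in $L^1$. The vector field in (4) is bounded, so (4) holds weakly on all of $B^n_{3/4}$.

The De Giorgi–Nash estimate, applied to difference quotients, bounds $u_i$ in $C^{1,\alpha}(B^n_{5/8})$ in terms of $n$ alone. By Schauder theory, $u_i$ is smooth and
$$\|u_i\|_{C^2(B^n_{1/2})}\le C(n)(\delta+|H|).$$
Each of the functions $\pm u_i-9\delta|y|^2$ attains its maximum over $\overline{B^n_{1/2}}$ at an interior point. Evaluating (4) there gives $\pm H_i\le18n\delta$. Thus $|H|\le18n\delta$, which proves the stated estimate.

**Step 4: ordering.** Suppose $\Sigma$ has no transverse self-intersections. Take two sheets, labelled so that $H_i\le H_j$, and put $v=u_i-u_j$. Subtracting their equations gives $\operatorname{div}(b\,Dv)\le0$, with $b$ a smooth positive definite matrix. By hypothesis, $Dv=0$ at each zero of $v$ in $\Omega$.

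Suppose $\Omega\cap\{v>0\}$ is neither empty nor all of $\Omega$. Since $\Omega$ is connected, this set contains a ball whose closure lies in $\Omega$ and whose boundary contains a zero of $v$. Hopf's lemma gives $Dv\neq0$ at that zero, a contradiction. So $v$ does not change sign, and any two sheets are ordered. ∎

## 5. The curvature estimate

We deduce Theorem A from Theorem C, which is proved in §6.

Suppose Theorem A fails for some $n,\Lambda,H_0$. Then there are hypersurfaces $\Sigma_j$ in $B_1$ satisfying its hypotheses with $\sup_{\Sigma_j\cap B_{1/2}}|A|\to\infty$. Let $q_j$ maximize $(\frac34-|x|)|A|$ on the compact set $\Sigma_j\cap\overline{B_{3/4}}$. Put
$$p_j=x(q_j),\qquad \mu_j=|A|(q_j),\qquad d_j=\tfrac34-|p_j|,\qquad M_j=\mu_j(\Sigma_j-p_j).$$
Then $\mu_jd_j\to\infty$, and the hypersurfaces $M_j$ have the following properties.

- $|A|(q_j)=1$, $|A|\le2$ in $B_{\mu_jd_j/2}$, and the mean curvature tends to $0$.
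- $|M_j\cap B_r|\le4^ne^{H_0}\Lambda r^n$ for $r\le\mu_j/4$. This is because $e^{H_0r}r^{-n}|\Sigma_j\cap B_r(p_j)|$ is nondecreasing for $r\le\frac14$.
- $Q(\phi)\ge-12(r_0\mu_j)^{-2}\int\phi^2$ for test functions vanishing outside $B_{r_0\mu_j}$. This is Lemma 3, rescaled.

By the first property, a subsequence of $(M_j,q_j)$ converges smoothly to a complete two-sided minimal immersion $(M,q)$ with $|A|\le2$ and $|A|(q)=1$. By the other two, $M$ has Euclidean area growth and is strongly stable.

The limit is also proper. Otherwise a bounded set would contain infinitely many disjoint intrinsic unit balls. Their areas are bounded below because $|A|\le2$, contrary to the area growth. So $M$ contradicts Theorem C. ∎

## 6. The Bernstein theorem without cones

We prove Theorem C. Replacing $M$ by $M\times\mathbb R^{6-n}$ preserves the hypotheses, with a larger $\Lambda$. So we assume $n=6$.

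Write $a=|A|$. Let $P=|\nabla A|^2-|\nabla a|^2$ where $a>0$, and $P=0$ elsewhere. Simons' identity says $a\,La=P$ on $\{a>0\}$. Stability and (2) therefore give, for $k>0$ and every test function $\eta$,
$$\int_{\{a>k\}}\Big(1-\frac ka\Big)P\eta^2\le\int_{\{a>k\}}\big(a^2|\nabla\eta|^2+ka^3\eta^2\big).\tag{5}$$
Letting $k\downarrow0$, we get
$$\int P\eta^2\le\int a^2|\nabla\eta|^2.\tag{6}$$

We need a directional form of the Kato inequality of [SSY].

**Lemma 5.** *For every tangent vector $Y$,*
$$(Y\cdot\nabla a^2)^2\le2P\,\big(a^2|Y|^2+6|AY|^2\big).$$
*In particular, $|\nabla a|^2\le4P$ almost everywhere.*

*Proof.* Where $a=0$ both sides vanish. At any other point, choose an orthonormal frame diagonalizing $A$, with eigenvalues $\lambda_i$. By Cauchy–Schwarz, $|\nabla a|^2\le\sum_{i,k}(\nabla_kA_{ii})^2$. By the Codazzi equations, each term with $i\ne k$ occurs three times in $|\nabla A|^2$. Hence
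$$P\ge2\sum_{i\ne k}(\nabla_kA_{ii})^2 .$$
Since $\sum_i\nabla_kA_{ii}=0$,
$$\tfrac12Y\cdot\nabla a^2=\sum_{i\ne k}Y_k(\lambda_i-\lambda_k)\nabla_kA_{ii}.$$
Now apply Cauchy–Schwarz and $\sum_i(\lambda_i-\lambda_k)^2=a^2+6\lambda_k^2$. For the last assertion, take $Y=\nabla a$ where $a>0$, and note that $\nabla a=0$ almost everywhere on $\{a=0\}$. ∎

The next lemma runs Simons' argument for cones [Sim] on $M$ itself. The failure of $M$ to be a cone is measured by the Jacobi field $x\cdot\nu$, and the resulting error can be absorbed. Weighted bounds of a similar kind are used for stable semilinear equations in [CFRS].

**Lemma 6.** *With $\rho=(1+|x|^2)^{1/2}$, we have $\int_Ma^2\rho^{-4}<\infty$.*

*Proof.* Let $X$ be the tangential part of $x$. Put $w=x\cdot\nu$ and $\tau=|\nabla\rho|^2=|X|^2/\rho^2\le1$. Then
$$\operatorname{div}(\rho^{-p}X)=(6-p\tau)\rho^{-p},\qquad w^2\le(1-\tau)\rho^2,\qquad|\nabla w|=|AX|,\qquad Lw=0 .$$

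For $R\ge1$ let $\zeta=\min\{1,(2-|x|/R)_+\}$. We have $|M\cap B_{2R}|\le CR^6$, and stability gives $\int_{M\cap B_{2R}}a^2\le CR^4$. On the support of $\nabla\zeta$ we have $R\le\rho\le3R$ and $|\nabla\zeta|\le1/R$. Consequently, every term containing $\nabla\zeta$ below is bounded independently of $R$. We write $O(1)$ for quantities with such a bound, and abbreviate
$$I[f]=\int f\,\zeta^2a^2\rho^{-4}.$$

First, (6) with $\eta=\zeta/\rho$ gives
$$\int\zeta^2P\rho^{-2}\le I[\tau]+O(1).\tag{7}$$

Second, integrating $\zeta^2\operatorname{div}(\rho^{-6}X)$ by parts gives $\int\zeta^2(1-\tau)\rho^{-6}=O(1)$. So $\phi=\zeta\rho^{-3}$ satisfies
$$\int w^2|\nabla\phi|^2\le18\int\zeta^2w^2\rho^{-8}+O(1)=O(1).$$
Multiplying $Lw=0$ by $w\phi^2$ and integrating,
$$\int\phi^2|\nabla w|^2=\int a^2w^2\phi^2-2\int w\phi\,\nabla w\cdot\nabla\phi\le I[1-\tau]+\frac13\int\phi^2|\nabla w|^2+3\int w^2|\nabla\phi|^2 .$$
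Therefore
$$\int\zeta^2|AX|^2\rho^{-6}\le\tfrac32I[1-\tau]+O(1).\tag{8}$$

Third, Lemma 5 with $Y=X/\rho^2$, together with $\sqrt{2\alpha\beta}\le\alpha+\beta/2$, gives
$$\rho^{-4}|X\cdot\nabla a^2|\le P\rho^{-2}+\tfrac12\tau a^2\rho^{-4}+3|AX|^2\rho^{-6}.$$
Integrate $\zeta^2a^2\operatorname{div}(\rho^{-4}X)$ by parts, and use this inequality, (7) and (8):
$$I[6-4\tau]=-\int\zeta^2\rho^{-4}X\cdot\nabla a^2+O(1)\le I\big[\tfrac32\tau+\tfrac92(1-\tau)\big]+O(1).$$
This says $I[\frac32-\tau]\le O(1)$. Since $\frac32-\tau\ge\frac12$, letting $R\to\infty$ proves the lemma. ∎

The last lemma is Bellettini's $\varepsilon$-regularity theorem [Bel, Theorem 3]. His argument becomes very short in dimension exactly six.

**Lemma 7.** *There is an absolute constant $\varepsilon>0$ with the following property. If $M^6$ is as in Theorem C and $\int_{M\cap B_2}a^2\le\varepsilon$, then $a\le1$ on $M\cap B_{1/2}$.*

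*Proof.* Applying (1) to $|\phi|^{5/2}$ and using Cauchy–Schwarz gives
$$\|\phi\|_{L^3}^2\le C\int|\nabla\phi|^2\tag{9}$$
for test functions $\phi$. For $\frac12\le t\le1$ put
$$m(t)=\int_{\{a>t\}\cap B_{3/2-t}}a^3 .$$
Take $\phi=a\min\{1,(2-|x|)_+\}$ in (9). By (6) and $|\nabla a|^2\le4P$, we get $m(\frac12)^{2/3}\le C\varepsilon$.

For $\frac12\le s<t\le1$, let $f=(a-s)^2/a$ on $\{a>s\}$ and $f=0$ elsewhere. On $\{a>s\}$ we have $f\le a$, $a^2\le2a^3$, and
$$|\nabla f|^2=(1-s^2/a^2)^2|\nabla a|^2\le16(1-s/a)P .$$
On $\{a>t\}$ we have $f\ge(t-s)^2a$. So (9), and (5) with $k=s$, give
$$(t-s)^4m(t)^{2/3}\le C\int|\nabla(f\eta_{s,t})|^2\le C(t-s)^{-2}m(s).$$
If $\varepsilon$ is small, Lemma 1 gives $m(1)=0$. ∎

**Proof of Theorem C.** For $R\ge1$ we have $R^{-4}\mathbf 1_{B_{2R}}\le25\rho^{-4}$. Lemma 6 and dominated convergence give
$$R^{-4}\int_{M\cap B_{2R}}a^2\to0\qquad\text{as }R\to\infty .$$
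So Lemma 7 applies to $R^{-1}M$ for all large $R$, and gives $a\le1/R$ on $M\cap B_{R/2}$. Letting $R\to\infty$ shows that $A\equiv0$. ∎

This completes the proofs of Theorems A and B.

**Remark (varifold versions).** Theorems 1′ and 2′ of [BCW] are deduced there from their Theorems 1 and 2 by quoting [BW, Theorem 2.1]. That theorem shows that the support of a varifold satisfying their structural hypotheses is a CMC immersion with only tangential self-intersections, away from a closed set of dimension at most $n-7$. The same deduction applies to Theorems A and B, with the sheeting estimate in the form $C\delta$. We do not reprove that separate regularity theorem, and nothing above depends on it.
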